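# The number of generators of the representation ring of a finite general linear group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hooks generate the representation ring of $S_n$, and Harman extended this to wreath products. We determine the least number of generators of the representation rings of $GL_n(q)$ and $GU_n(q)$, for every $q$ and every $n\ge 9$. It is independent of $q$, counts an explicit family of partitions, and is asymptotic to a positive constant times the partition function. So these groups have no generating family of polynomial size. The main tool is a cancellation-free rule, modulo $q$, for multiplying unipotent characters on unipotent classes. We also find the least number of generators for $S_n$ when $n$ is large, and its order of growth for wreath products.

## 1. Introduction

Let $R(G)$ be the complex representation ring of a finite group $G$, and let $\operatorname{gen}R(G)$ be the least number of elements that generate it as a ring. Write $P(n)$ for the number of partitions of $n$.

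**Previous results.** The exterior powers of the reflection representation generate $R(S_n)$. This goes back to Butler and Boorman and was reproved by Marin [Mar]. Marin observed that the ring structure is hard to understand for the classical finite groups, and proposed generalizing the existence of a good generating family. Harman [Har] found $O(n)$ generators for $R(\Gamma\wr S_n)$, for any fixed finite group $\Gamma$, and proved Marin's conjecture in type $B$. His theorem gives $\operatorname{gen}R(S_n)\le\lfloor n/2\rfloor$. Ryba [Ry] described the stable rings.

Bonnafé [B1, B2] studied the local factors of $R(G)$ modulo a prime, and [X] studies generation by one element. For $GL_n(q)$, generic tensor multiplicities are described by quivers [HLV, Le]. I know of no previous determination of the growth of $\operatorname{gen}R(G)$ for a family of groups of Lie type of unbounded rank.

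**New results.** For a partition $\theta$ of $k\ge1$, padded with zeros, put
$$H(\theta)=\{\theta_1-1,\ \theta_2-2,\ \dots,\ \theta_k-k\}.$$
Call $\theta$ **primitive** if $H(\theta)$ is minimal under inclusion among all these sets, as $k$ varies. The primitive partitions of size at most 5 are
$$(1),\ (2),\ (3),\ (2,1),\ (4),\ (3,1),\ (5),\ (4,1),\ (3,1,1).$$
Let $g(n)$ be the number of primitive $\theta$ with $|\theta|+\theta_1\le n$. For $n=1,\dots,10$ its values are $0,1,1,2,3,4,5,7,9,11$.

**Theorem A.** Let $G=GL_n(q)$ or $GU_n(q)$, where $q$ is a power of the prime $p$ and $n\ge2$.

1. We have $g(n)\le\operatorname{gen}R(G)\le\max(g(n),n)$. For $n\ge9$,
$$\operatorname{gen}R(G)=g(n).$$
2. The $\mathbb Z[1/p]$-algebra $R(G)[1/p]$ is generated by $n$ elements.
3. As $n\to\infty$, $g(n)\sim\delta P(n)$. Here $\delta>0$ is the probability that a subset of $\mathbb Z$, chosen by independent fair coin tosses, contains no $H(\theta)$.

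Thus $\exp\big((\pi\sqrt{2/3}+o(1))\sqrt n\big)$ generators are needed, and the obstruction lies entirely at the prime $p$. The obstruction persists for the other classical groups, and when exterior powers are allowed at no cost.

**Corollary B.**

1. If $G$ is $Sp_{2n}(q)$, $O^\pm_{2n+2}(q)$, or $O_{2n+1}(q)$ (the last with $q$ odd), then $\operatorname{gen}R(G)\ge g(n)$.
2. As $\lambda$-rings, $R(GL_n(q))$ and $R(GU_n(q))$ need at least $g(n)/(qn^3)$ generators.

These results come from a multiplication rule. For $\lambda\vdash n$, define a function on partitions $\tau$ of $n$ by
$$f_\lambda(\tau)=t^{n(\tau)}K_{\lambda\tau}(t^{-1}),\qquad n(\tau)=\sum_i(i-1)\tau_i,$$
where $K_{\lambda\tau}$ is the Kostka–Foulkes polynomial. At $t=q$ this is the value of the unipotent character $\chi^\lambda$ of $GL_n(q)$ on the unipotent class $\tau$. We have $f_{(n)}=1$. Write
$$f_\lambda f_\mu=\sum_\nu c_{\lambda\mu}^\nu(t)f_\nu .$$
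These structure constants were introduced, in a two-parameter form, by Rodriguez-Villegas. Ballandras [Ba] interpreted those with $\nu=(1^n)$ geometrically.

**Theorem C.** The $c_{\lambda\mu}^\nu(t)$ lie in $\mathbb Z[t]$. Their constant terms lie in $\{0,1,-1\}$ and are given by Proposition 3.1.

Let $\bar A_n$ be the ring with $\mathbb Z$-basis $f_\lambda$ and structure constants $c_{\lambda\mu}^\nu(0)$. Let $I$ be the ideal spanned by the $f_\lambda$ with $\lambda\neq(n)$. Then $I^2$ is spanned by the $f_{(n-|\theta|,\theta)}$ with $\theta$ nonempty and not primitive.

So, at the prime $p$, the unipotent characters $\chi^{(n-|\theta|,\theta)}$ with $\theta$ primitive take the place of the hooks.

For the groups treated by Marin and Harman, the true answer is much smaller than their linear bounds.

**Theorem D.** Let $Q(n)$ be the number of partitions of $n$ into odd parts. For all sufficiently large $n$,
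$$\operatorname{gen}R(S_n)=\lceil\log_2Q(n)\rceil\sim\frac{\pi}{\sqrt3\,\ln2}\sqrt n .$$
For every fixed finite group $\Gamma$, $\operatorname{gen}R(\Gamma\wr S_n)=\Theta(\sqrt n)$.

The generators attaining the upper bounds are virtual characters. The lower bounds apply in particular to families of actual representations.

## 2. A local criterion

The two results of this section are essentially known: see [B1] for the first and [Pl, KMP] for the second. We prove them in the form we need.

Fix a prime $\ell$. Let $\mathcal O$ be the ring of integers of the maximal unramified extension of $\mathbb Q_\ell$. Regard characters as $\overline{\mathbb Q}_\ell$-valued, and let $\mathcal OR(G)\cong\mathcal O\otimes R(G)$ be their $\mathcal O$-span. Let $L_\ell(G)$ be the ring of class functions on the $\ell$-elements of $G$ whose restriction to each $\ell$-subgroup $D$ lies in $\mathcal OR(D)$.

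**Lemma 2.1.** The maps $\chi\mapsto(u\mapsto\chi(su))$ give an isomorphism
$$\mathcal OR(G)\cong\prod_sL_\ell(C_G(s)),$$
where $s$ runs over representatives of the $\ell$-regular classes. Each factor is local, with residue map $\psi\mapsto\psi(1)\bmod\ell$.

*Proof.* The element $s$ acts on each irreducible representation of $C_G(s)$ by a root of unity in $\mathcal O$. So the map is well defined, and it is clearly injective.

Given $\psi\in L_\ell(C_G(s))$, let $F$ be the class function equal to $\psi(u)$ on the conjugates of $su$, and zero elsewhere. A nilpotent subgroup of $G$ is a product $D\times K$ of an $\ell$-group and an $\ell'$-group. On it, $F=\sum_cF(c\,\cdot)\otimes1_{[c]}$, summed over the classes $[c]$ of $K$. Here $F(c\,\cdot)\in\mathcal OR(D)$, and $1_{[c]}\in\mathcal OR(K)$ because $\ell\nmid|K|$. Brauer's induction theorem gives $F\in\mathcal OR(G)$.

Finally, all values of $\psi$ are integral and are congruent to $\psi(1)$ modulo the maximal ideal of $\overline{\mathbb Z}_\ell$. Locality follows from the lying-over theorem. ∎

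In particular $L_\ell(G)$ is spanned by restrictions of characters. Let $e_\ell(G)$ be the embedding dimension $\dim\mathfrak m/\mathfrak m^2$ of $L_\ell(G)/\ell$. By Nakayama's lemma this is the least number of $\mathcal O$-algebra generators of $L_\ell(G)$. We have
$$e_\ell(G\times G')=e_\ell(G)+e_\ell(G'),\qquad e_\ell(G/N)=e_\ell(G)\quad\text{if }\ell\nmid|N|.\tag{1}$$
The first equality holds because $L_\ell(G\times G')=L_\ell(G)\otimes L_\ell(G')$. The second holds because $G\to G/N$ is bijective on classes of $\ell$-elements and is an isomorphism on Sylow $\ell$-subgroups.

**Proposition 2.2.** If $R(G)$ is generated by $r$ elements, then for every prime $\ell$:

- (a) $e_\ell(C_G(s))\le r$ for every $\ell$-regular $s$;
- (b) there is an injection from the $\ell$-regular classes into $\overline{\mathbb F}_\ell^{\,r}$ that carries $s\mapsto s^\ell$ to the Frobenius map.

The converse holds if $r\ge2$. If $r\ge 2$ and (a), (b) hold for all $\ell\ne p$, then $R(G)[1/p]$ is generated by $r$ elements over $\mathbb Z[1/p]$.

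*Proof.* We first show that (a) and (b) together are equivalent to $B=R(G)/\ell$ having $r$ generators. By Lemma 2.1, the homomorphisms $B\to\overline{\mathbb F}_\ell$ are the evaluations at $\ell$-regular classes, and Frobenius acts on them by $s\mapsto s^\ell$. The embedding dimension at $s$ is $e_\ell(C_G(s))$. So the conditions are necessary.

Conversely, each Frobenius orbit corresponds to a local factor of $B$, which contains a copy of its residue field. Condition (b) supplies generators $t_1,\dots,t_r$ of that field. Condition (a) supplies generators $m_1,\dots,m_r$ of the maximal ideal. The elements $t_i+m_i$ generate the factor, since a suitable Frobenius power of $t_i+m_i$ is $t_i$. By injectivity in (b), the resulting maps from $\mathbb F_\ell[x_1,\dots,x_r]$ to the different factors have comaximal kernels. So they are jointly surjective.

Now let $r\ge2$ and assume (a) and (b). Choose $x_1,\dots,x_r\in R(G)$ that generate modulo every prime $\ell\le|G|$. Within its congruence class, choose $x_1$ to separate the conjugacy classes. Then $\mathbb Z[x_1]$ has finite index in $R(G)$.

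For $\ell>|G|$, both conditions hold with $r=1$, because $\overline{\mathbb F}_\ell$ has at least $\ell$ elements of each degree. By the Chinese remainder theorem, we may require that $x_2$ generate modulo each such prime dividing the index. The subring generated by the $x_i$ then has index prime to every $\ell$. Omitting $\ell=p$ proves the last assertion. ∎

## 3. The multiplication rule

The matrix $(f_\lambda(\tau))$ is triangular with diagonal entries $t^{n(\lambda)}$, and its row $\lambda$ is divisible by $t^{n(\lambda)}$ [Mac, III.6]. Hence $c_{\lambda\mu}^\nu\in\mathbb Z[t,t^{-1}]$.

Put $\tilde H_\tau[X]=\sum_\lambda f_\lambda(\tau)s_\lambda[X]$. Let $z_\tau(t)$ be the polynomial whose value at $q$ is the order of the centralizer of a unipotent element of type $\tau$ in $GL_{|\tau|}(q)$. In plethystic notation, the Hall–Littlewood Cauchy identity reads
$$\sum_\tau\frac{\tilde H_\tau[X]\tilde H_\tau[Z]}{z_\tau(t)}=\sum_\nu s_\nu[X]\,s_\nu\!\left[\frac Z{t-1}\right].$$
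Extracting the coefficient of $s_\nu[X]$ and using the definition of the $c_{\lambda\mu}^\nu$, we get
$$\Omega(t):=\sum_\tau\frac{\tilde H_\tau[X]\tilde H_\tau[Y]\tilde H_\tau[Z]}{z_\tau(t)}
=\sum_{\lambda,\mu,\nu}c_{\lambda\mu}^\nu(t)\,s_\lambda[X]s_\mu[Y]s_\nu\!\left[\frac Z{t-1}\right].\tag{2}$$

Consider the star-shaped quiver with three legs of $N-1$ vertices each, where $N\ge2$. Identify its root lattice with the triples $\beta=(a,b,c)$ of vectors in $\mathbb Z^N$ having a common sum $n$. The central coordinate of $\beta$ is $n$. The coordinates on the first leg are $n-a_1-\dots-a_i$, and similarly on the other legs. Write $e^\beta=x^ay^bz^c$.

We use three published theorems.

- **Hausel–Letellier–Rodriguez-Villegas** [HLV, Theorem 1.3.1]. Let $\operatorname{Log}$ be the plethystic logarithm. If $\beta$ is a triple of partitions of $n>0$, the coefficient of $e^\beta$ in $(t-1)\operatorname{Log}\Omega(t)$ is the Kac polynomial $A_\beta(t)\in\mathbb Z[t]$.
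- **Hausel** [Hau]. $A_\beta(0)$ is the root multiplicity $m_\beta$ in the Kac–Moody algebra of the quiver.
- **The denominator formula** [Kac, §10.4]. If $W$ is the Weyl group, then $\prod_{\beta>0}(1-e^\beta)^{m_\beta}=\sum_{w\in W}\operatorname{sgn}(w)e^{\rho-w\rho}$. The exponents on the right are distinct.

The reflections on the legs permute the entries of $a$, $b$ and $c$, and preserve multiplicities. A root with $n>0$ stays positive under these permutations, so its entries are nonnegative. The first two theorems therefore show that $\Omega(t)$ is regular at $t=0$ and that, in $N$ variables per alphabet,
$$\Omega(0)=\prod_{\beta:\ n>0}(1-e^\beta)^{m_\beta}.$$
The positive roots with $n=0$ contribute $\Delta(x)\Delta(y)\Delta(z)$ to the denominator, where $\Delta(x)=\prod_{i<j}(1-x_j/x_i)$. Hence
$$\Delta(x)\Delta(y)\Delta(z)\,\Omega(0)=\sum_w\operatorname{sgn}(w)e^{\rho-w\rho}.\tag{3}$$

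For a finitely supported integer sequence $a$, let $s_a=\det(h_{a_i-i+j})$. This is alternating in the numbers $a_i-i+1$, and it is zero or a signed Schur function. For three such sequences with a common sum $n$, define
$$\varepsilon(a,b,c)=\langle\Omega(0),\ s_a[X]s_b[Y]s_c[Z]\rangle,\qquad d=a_1+b_1+c_1-n-1.$$
Let $\mathbf e=(1,0,0,\dots)$.

**Proposition 3.1.** We have $c_{\lambda\mu}^\nu\in\mathbb Z[t]$ and
$$c_{\lambda\mu}^\nu(0)=(-1)^n\varepsilon(\lambda,\mu,\nu')\in\{0,1,-1\}.$$
Moreover $\varepsilon(\varnothing,\varnothing,\varnothing)=1$, and:

- **(R)** $\varepsilon(a,b,c)=-\varepsilon(a-d\mathbf e,\ b-d\mathbf e,\ c-d\mathbf e)$.
- **(D)** If $a,b,c$ are partitions of $n>0$ and $\varepsilon(a,b,c)\ne0$, then $d>0$.

Thus one computes $\varepsilon$ by repeatedly subtracting $d$ from the three first rows and straightening.

*Proof.* The Schur expansion of $s_\nu[Z/(t-1)]$ is regular at $t=0$, where it equals $(-1)^ns_{\nu'}[Z]$. So (2) shows that $c_{\lambda\mu}^\nu$ is regular at $0$, and gives its value there.

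For large $N$, the coefficient of $x^a$ in $\Delta(x)F(x)$ is $\langle F,s_a\rangle$ for any symmetric function $F$. By (3), $\varepsilon(\beta)=\operatorname{sgn}(w)$ if $\beta=\rho-w\rho$, and $\varepsilon(\beta)=0$ if $\beta$ is not of this form.

Let $\alpha_0=(\mathbf e,\mathbf e,\mathbf e)$ be the central simple root, with reflection $\sigma_0$. Then $(\beta,\alpha_0)=d+1$. Replacing $w$ by $\sigma_0w$ replaces $\beta$ by $\beta-d\alpha_0$. This proves (R).

If $w\ne1$, some simple root $\alpha$ has $(w\rho,\alpha)<0$, that is, $(\beta,\alpha)>1$. On the first leg the pairings are $a_{i+1}-a_i\le0$, and similarly on the other legs. So $\alpha=\alpha_0$, which proves (D). ∎

For example, take $\lambda=\mu=\nu'=(4,2)$. Then $d=5$ and $s_{(-1,2)}=-s_{(1)}$, so the rule gives $c_{\lambda\mu}^\nu(0)=-1$. Direct calculation gives $c_{\lambda\mu}^{\nu}(t)=t-1$.

## 4. Proof of Theorem C

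### Bead sets

Put $M(\nu)=\{\nu_i-i+1:i\ge1\}$. Call its elements *beads* and the other integers *holes*. The highest bead is $\nu_1$. The lowest hole is $1-\operatorname{len}\nu$, where $\operatorname{len}\nu$ is the number of rows. We use the standard identity
$$M(\nu')=\{1-z:z\notin M(\nu)\}.$$
If $S\subset M(\nu)$ has $k$ elements, there is a partition $\mu$ with
$$M(\mu)=(M(\nu)\setminus S)+k,\qquad|\mu|=|\nu|-\sum_{x\in S}x-\binom k2.\tag{4}$$
For $\theta\vdash k$, the set $H(\theta)$ lies in $[-k,\infty)$ and has sum $-\binom k2$.

A **witness** for $\nu$ is a nonempty partition $\varphi$ such that
$$H(\varphi)\subset M(\nu)\quad\text{and}\quad|\varphi|\le\operatorname{len}\nu-2.$$
The inequality says that the lowest hole of $\nu$ is less than $-|\varphi|$.

**Lemma 4.1.** Let $\theta$ be nonempty.

1. A partition $\nu=(\nu_1,\theta)$ has a witness if and only if $\theta$ is not primitive.
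2. If $\theta$ is primitive, so is $\theta^+=(\theta_1+1,\theta_2,\dots)$.

*Proof.* A $j$-element subset of $[-j,\infty)$ equals $\{\psi_i-i:i\le j\}$ for a unique partition $\psi$ with at most $j$ rows. If $0<|\psi|\le j$, the subset contains $H(\psi)$. This gives the following observation.

$(*)$ Let $\varphi\vdash j$, and lower one element of $H(\varphi)$ to an unused position $\ge-j$. Then the resulting set either equals $\{-1,\dots,-j\}$ or contains some $H(\psi)$.

(1) Suppose $H(\varphi)\subsetneq H(\theta)$, and put $j=|\varphi|$. If $\operatorname{len}\theta\le j$, then $H(\theta)\cap[-j,\infty)=\{\theta_i-i:i\le j\}$, which forces $\varphi=\theta$. Hence
$$j\le\operatorname{len}\theta-1.\tag{5}$$
Since $H(\theta)\subset M(\nu)$, the partition $\varphi$ is a witness.

Conversely, let $\varphi\vdash j$ be a witness, so that $j<|\theta|$. The set $M(\nu)\cap[-j,\infty)$ lies in $\{\nu_1\}\cup H(\theta)$. It has at least $j+2$ elements, because $\nu_{j+2}\ge1$. If $\nu_1\notin H(\varphi)$, we are done. Otherwise there are at least two unused beads in this set to which we can lower $\nu_1$. For at least one of them, $(*)$ gives some $H(\psi)\subsetneq H(\theta)$.

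(2) Suppose $H(\varphi)\subsetneq H(\theta^+)$. By (5), $|\varphi|<|\theta|$, so $H(\varphi)\subset H(\theta)\cup\{\theta_1\}$. If $\theta_1\in H(\varphi)$, lower it to the unused position $\theta_1-1\ge0$ and apply $(*)$. In either case $\theta$ is not primitive. ∎

The $f_\lambda$ with $\lambda\neq(n)$ span the kernel of evaluation at $\tau=(n)$, so $I$ is indeed an ideal. By Lemma 4.1, it remains to show that $I^2$ is spanned by the $f_\nu$ for which $\nu$ has a witness.

### Every term of a product has a witness

**Lemma 4.2.** If $c_{\lambda\mu}^\nu(0)\neq0$ and $\lambda,\mu$ both have at least two rows, then $\nu$ has a witness.

*Proof.* We use induction on $n$. By (D), (R) and straightening, we obtain partitions $\lambda^\circ,\mu^\circ,\nu^\circ$ of $m=n-d<n$ with $c_{\lambda^\circ\mu^\circ}^{\nu^\circ}(0)\ne0$. The highest beads of $\lambda$ and $\mu$ move to $x=\lambda_1-d$ and $y=\mu_1-d$. The lowest hole $z$ of $\nu$ moves to $z+d$. The definition of $d$ gives
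$$z=x+y-m.$$
All holes of $\nu^\circ$ lie above $z$, and all its beads above $z$ are beads of $\nu$. So a witness for $\nu^\circ$ is a witness for $\nu$.

By induction and symmetry, we may therefore assume that $\lambda^\circ=(m)$, possibly with $m=0$. Since $f_{(m)}=1$, we have $\mu^\circ=\nu^\circ$; call this partition $\alpha$. Now $x\in\{m,-1,-2,\dots\}$, and $x=m$ would give $\lambda=(n)$. So $x\le-1$.

Suppose that $\alpha$ has at least two rows. Take $\varphi=(\alpha_2,\alpha_3,\dots)$. Then $H(\varphi)\subset M(\alpha)$ and $z\le-1+\alpha_1-m=-|\varphi|-1$.

Suppose instead that $\alpha=(m)$. Then also $y\le-1$, so $z\le-m-2$. Take $\varphi=(m+1)$. Then $H(\varphi)=\{m,-2,\dots,-m-1\}\subset M(\alpha)$ and $z\le-|\varphi|-1$.

In both cases $H(\varphi)$ lies above $z$, so $\varphi$ is a witness for $\nu$. ∎

### A witness gives a leading term

**Lemma 4.3.** Let $\theta\vdash k\ge1$. For $\mu,\nu\vdash n$ put $E(\mu,\nu)=|\varepsilon((n-k,\theta),\mu,\nu')|$, where $(n-k,\theta)$ need not be a partition.

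1. $E(\mu,\nu)=0$ unless $M(\mu)-k\subset M(\nu)$.
2. Suppose this inclusion holds and the $k$-element set $S=M(\nu)\setminus(M(\mu)-k)$ lies in $[-k,\infty)$. Then $E(\mu,\nu)=1$ if $S=H(\theta)$, and $E(\mu,\nu)=0$ otherwise.

*Proof.* Put $U=M(\mu)-k$ and $V=\mathbb Z\setminus M(\nu)$. Take $y\in U$ and $z\in V$. Reorder the beads of $\mu$ and $\nu'$ so that $y+k$ and $1-z$ come first. This changes only the sign of $\varepsilon$. Then (R) applies with $d=y-z$.

If $U$ and $V$ meet, take $y=z$. Then (R) gives $\varepsilon=-\varepsilon$, which proves (1).

If $U$ and $V$ are disjoint, (R) says that $E$ is unchanged when $y$ and $z$ are exchanged between $U$ and $V$, with $n$ replaced by $n-d$. Any two pairs $(\mu,\nu)$ with the same set $S=\mathbb Z\setminus(U\cup V)$ are connected by finitely many such exchanges. So $E$ depends only on $S$.

By (4), $S$ has sum $-\binom k2$. If $S\subset[-k,\infty)$, it follows that $S=H(\varphi)$ for some $\varphi\vdash k$. This set also arises from the pair $\mu=(2k)$, $\nu=(k,\varphi)$. For that pair $E=\delta_{\theta\varphi}$, because $f_{(2k)}=1$. ∎

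Order the partitions of $n$ totally by declaring $\kappa\prec\nu$ when the least element of the symmetric difference of $M(\kappa)$ and $M(\nu)$ lies in $M(\kappa)$.

Let $\nu\vdash n$ have a witness $\theta\vdash k$. Apply (4) with $S=H(\theta)$ to obtain $\mu\vdash n$. The lowest hole of $\nu$ lies below $S$, so
$$\operatorname{len}\mu=\operatorname{len}\nu-k\ge2.$$
By Lemma 4.3, $s_{(n-k,\theta)}=\pm s_\lambda$ for a partition $\lambda$, and $c_{\lambda\mu}^\nu(0)=\pm1$. Since $\mu\ne\nu$, we have $\lambda\ne(n)$. Thus $f_\lambda f_\mu\in I^2$.

Let $f_\kappa$ be another term of this product in $\bar A_n$. By Lemma 4.3, $M(\kappa)$ contains $M(\mu)-k$ and has an additional bead below $-k$. But $M(\nu)$ agrees with $M(\mu)-k$ below $-k$. Hence $\kappa\prec\nu$. By Lemma 4.2, $\kappa$ has a witness.

Induction along $\prec$ now gives $f_\nu\in I^2$. Lemma 4.2 gives the opposite inclusion. This proves Theorem C. ∎

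**Lemma 4.4.** We have $g(a)+g(b)\le g(a+b)$, and $g(n)\ge n$ for $n\ge9$.

*Proof.* By Lemma 4.1(2), the primitive partitions form disjoint infinite strings $\theta,\theta^+,\theta^{++},\dots$. A string starting at $\theta$ contributes $\max(0,\lfloor(n-w+2)/2\rfloor)$ to $g(n)$, where $w=|\theta|+\theta_1\ge2$. Each such function of $n$ is superadditive.

Using (5), one checks that $(1)$, $(2,1)$, $(3,1,1)$ and $(3,3)$ are primitive. For $n\ge9$ their strings contribute at least
$$\lfloor n/2\rfloor+\lfloor(n-3)/2\rfloor+1+1=n.\qquad∎$$

## 5. Proofs of Theorem A(1), A(2) and Corollary B

Write $GL_n^+=GL_n$ and $GL_n^-=GU_n$. We use the following standard facts about $G=GL_n^\pm(q)$.

**(F1)** [Mac, Chapter IV; Wa]. A class of $G$ is determined by its Jordan form over $\overline{\mathbb F}_p$. Each centralizer has a normal $p$-subgroup whose quotient is a product of groups $GL_{m_i}^\pm(q^{d_i})$, with $\sum m_i\le n$. For a semisimple element this normal subgroup is trivial.

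**(F2)** [Gr; LS, HS, Kaw]. Up to a global sign, each irreducible character restricts to the unipotent classes as $\tau\mapsto\langle F,\tilde H_\tau\rangle|_{t=\pm q}$, where $F$ is a product of plethysms $s_\kappa[p_j]$. Every $F=s_\lambda$ with $\lambda\vdash n$ occurs. Since each $F$ is an integral symmetric function, the restriction of $R(G)$ to the unipotent classes is the ring $A$ with $\mathbb Z$-basis $f_\lambda|_{t=\pm q}$.

**(F3)** [St; He, Appendix]. Every irreducible $\overline{\mathbb F}_pG$-module is the restriction of a rational $GL_n(\overline{\mathbb F}_p)$-module.

We check the conditions of Proposition 2.2.

**Condition (a) at $\ell=p$.** By (F2), $L_p(G)/p\cong\overline{\mathbb F}_p\otimes\bar A_n$. This ring is local by Lemma 2.1, so its maximal ideal is $\overline{\mathbb F}_p\otimes I$. Theorem C gives
$$e_p(GL_n^\pm(q))=g(n).\tag{6}$$
For semisimple $s$, it follows from (F1), (1) and Lemma 4.4 that $e_p(C_G(s))=\sum g(m_i)\le g(n)$.

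**Condition (a) at $\ell\ne p$.** An $\ell$-element is $p$-regular. So on $\ell$-elements, each character of $GL_m^\pm(q^j)$ agrees with a Brauer character in characteristic $p$. By (F3), this is an integral polynomial in the Brauer characters of the $m$ exterior powers of the natural module. (The inverse of the determinant is a power of the determinant.) These $m$ functions restrict to ordinary characters on $\ell$-subgroups, so they lie in $L_\ell$ and generate it. Hence $e_\ell(GL_m^\pm(q^j))\le m$. By (F1) and (1), $e_\ell(C_G(s))\le n$ for every $s$.

**Condition (b), with $r=n$.** Fix an embedding of the group of $\ell'$-roots of unity in $\overline{\mathbb F}_p^{\times}$ into $\overline{\mathbb F}_\ell^{\times}$. To an $\ell$-regular class attach the polynomials
$$u_j(T)=\prod(T-\zeta)\in\overline{\mathbb F}_\ell[T],$$
with one factor for each Jordan block of size $j$, where $\zeta$ is the image of its eigenvalue. These polynomials determine the class. Their constant terms are nonzero, and $\sum j\deg u_j=n$. Passing from $s$ to $s^\ell$ raises the eigenvalues to the $\ell$-th power and preserves block sizes. So it applies Frobenius to the coefficients.

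We encode the $u_j$ as a word of length $n$. Go through the $j$ with $u_j\ne1$ in decreasing order. For each, list the non-leading coefficients of $u_j$, constant term first, and precede each coefficient by $j-1$ zeros.

The word can be decoded uniquely. At the start of a run, the number of leading zeros determines $j$. After a block of $j$ letters, the run continues exactly when the word has not ended and the next $j-1$ letters are zero. Indeed, a run for a smaller $j'$ has a nonzero letter in position $j'$. The encoding is therefore an injection, and it commutes with Frobenius.

Proposition 2.2 and Lemma 4.4 now give parts (1) and (2) of Theorem A. ∎

**Proof of Corollary B.** (1) The natural module contains a nondegenerate $2n$-dimensional subspace $V_0$ obtained from a Hermitian space over $\mathbb F_{q^2}$ by restriction of scalars. Let $s$ act on $V_0$ by a scalar of order $q+1$, and trivially on $V_0^\perp$. Its centralizer is $GU_n(q)\times\operatorname{Isom}(V_0^\perp)$. Apply (1), (6) and Proposition 2.2(a).

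(2) Suppose $x_1,\dots,x_r$ generate $R(G)$ as a $\lambda$-ring. We may assume they have virtual dimension zero. Then the elements $\gamma^k(x_i)$, $k\ge1$, generate $R(G)$ as a ring, where the $\gamma^k$ are Grothendieck's operations.

A unipotent element $u$ has order less than $pn$. If $m_\zeta\in\mathbb Z$ is the multiplicity of $\zeta$ as an eigenvalue of $u$ on $x_i$, then
$$\sum_k\gamma^k(x_i)(u)\,T^k=\prod_\zeta(1+(\zeta-1)T)^{m_\zeta}.$$
Hence $\gamma^k(x_i)(u)$ has $p$-adic valuation at least $k/(pn)$. Write $q=p^f$, so that $q\ge pf$. For $k\ge qn^3$, all these integers are divisible by $q^{n^2}$.

By the triangularity and divisibility recalled at the start of §3, $A$ contains every integer-valued function divisible by $q^{\binom n2}$. So $\gamma^k(x_i)$ vanishes in $A/pA$ for $k\ge qn^3$. Since $A/pA$ needs $g(n)$ generators, $rqn^3\ge g(n)$. ∎

## 6. Proof of Theorem A(3)

Let $\nu$ be a uniformly random partition of $n$. By Lemma 4.1, the probability that $\nu$ has no witness is $(g(n)+1)/P(n)$. We use the Hardy–Ramanujan formula $P(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$.

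At most $nP(n-j)$ partitions of $n$ have at least $j$ rows, and only polynomially many have a bounded number of rows. So for fixed $K$,
$$\Pr\big(K+2\le\operatorname{len}\nu\le n^{3/5}\big)\to1.\tag{7}$$

**Step 1: on any fixed finite window, $M(\nu)$ converges to independent fair coins.** This is known (compare [Ok]); here is a short proof.

For disjoint finite $S,T\subset\mathbb Z$, let $N_n(S,T)$ count the partitions of $n$ with beads on $S$ and holes on $T$. Adding a box to the first row is an injection. It misses only $o(P(n))$ partitions of $n+1$, and it affects a fixed window for only $o(P(n))$ partitions. So $N_{n+1}(S,T)-N_n(S,T)=o(P(n))$.

Pass to any subsequence along which all the limits $w(S,T)=\lim N_n(S,T)/P(n)$ exist. For $x\notin S\cup T$, removing the bead $x$ as in (4) is a bijection that changes the size by $-x$. It gives
$$w(S\cup\{x\},T)=w\big(S+1,(T\cup\{x\})+1\big).\tag{8}$$
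Applying (8) to each side shows that $w(S\cup\{x\},T\cup\{y\})=w(S\cup\{y\},T\cup\{x\})$. So the limit law is invariant under transpositions, and $w(S,T)$ depends only on $|S|$ and $|T|$. By (8) it then depends only on $|S|+|T|$. Hence $w(S,T)=2^{-|S|-|T|}$.

**Step 2: large witnesses are rare.** Let $\theta\vdash k\le n^{3/5}$. Put $r=\lfloor k^{2/3}\rfloor$ and $T=H(\theta)\cap[-r,-1]$. The number of sites of $[-k,-1]$ missing from $H(\theta)$ is $\#\{i:\theta_i\ge i\}\le\sqrt k$. So $|T|\ge r-\sqrt k$.

For each $\nu$ with $T\subset M(\nu)$ and each $S\subset T$, formula (4) gives a partition $\mu$ with $n\le|\mu|\le n+r^2$. The pair $(\mu,|S|)$ determines $(\nu,S)$, since $M(\nu)=(M(\mu)-|S|)\cup T$. Therefore
$$2^{|T|}N_n(T,\varnothing)\le(r+1)(r^2+1)P(n+r^2).$$
Since $r^2/\sqrt n\le\sqrt k$, we have $P(n+r^2)/P(n)=e^{O(\sqrt k)}$. Also $P(k)=e^{O(\sqrt k)}$. So, uniformly for $k\le n^{3/5}$,
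$$\Pr\big(H(\theta)\subset M(\nu)\text{ for some }\theta\vdash k\big)\le2^{-k^{2/3}}e^{O(\sqrt k)}.$$
The right side is summable over $k$.

**Step 3.** Apply Step 1 to witnesses of size at most $K$, and apply (7) and Step 2 to the larger ones. Letting $n\to\infty$ and then $K\to\infty$ gives $g(n)/P(n)\to\delta$.

Finally, for independent coins the events "$H(\theta)$ is not contained in the random set" are decreasing. Harris's correlation inequality gives
$$\delta\ge\prod_{k\ge1}(1-2^{-k})^{P(k)}>0.\qquad∎$$

The four primitive partitions of size at most 3 give the upper bound $\delta\le5/16$.

## 7. Proof of Theorem D

The next lemma combines Harman's filtration [Har] with localization at $\ell$. For symmetric groups, compare [B2].

**Lemma 7.1.** For any finite group $K$,
$$e_\ell(K\wr S_m)\le|K|\cdot\#\{j\ge0:\ell^j\le m\},\qquad e_\ell(S_m)\le\#\{j\ge0:2\ell^j\le m\}.$$

*Proof.* Write $K_k=K\wr S_k$. For $\phi\in\mathcal OR(K_k)$, let $[\phi]\in L_\ell(K_m)$ be the restriction of $\operatorname{Ind}_{K_k\times K_{m-k}}^{K_m}(\phi\boxtimes1)$. It depends only on the image of $\phi$ in $L_\ell(K_k)$. Let $F_k$ be the span of these elements in degrees at most $k$, so that $F_m=L_\ell(K_m)$.

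Let $\circ$ be the induction product. If $\phi,\psi$ have degrees $a,b$ with $a+b\le m$, Mackey's formula gives
$$[\phi][\psi]\equiv[\phi\circ\psi]\pmod{F_{a+b-1}}.$$
The ring $(\bigoplus_kR(K_k),\circ)$ is generated by the $V^{\boxtimes k}$, for $V$ irreducible [Har, Proposition 2.2]. So at most $|K|$ new generators are needed to pass from $F_{k-1}$ to $F_k$.

If $k$ is not a power of $\ell$, choose $0<a<k$ with $\ell\nmid\binom ka$. The characters induced from $K_a\times K_{k-a}$ span an ideal of the local ring $L_\ell(K_k)$. This ideal contains the unit $\operatorname{Ind}1$, so it is the whole ring. Hence no new generator is needed in degree $k$.

For $K=1$ we also have $[1_{S_k}]=[1_{S_{m-k}}]$, so no new generator is needed when $k>m/2$. ∎

**Symmetric groups.** Every $\ell$-regular class of $S_n$ is fixed by $s\mapsto s^\ell$. So condition (b) says that there are at most $\ell^r$ such classes. For $\ell=2$ this means
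$$r\ge r_0:=\lceil\log_2Q(n)\rceil.$$
The classical estimate $\ln Q(n)\sim\pi\sqrt{n/3}$ gives $r_0>2.6\sqrt n$ for large $n$. For $\ell\ge3$, condition (b) then holds with $r=r_0$, because $P(n)<e^{\pi\sqrt{2n/3}}<3^{2.4\sqrt n}$.

If an $\ell$-regular element $s$ has $m_i$ cycles of length $i$, then (1) and Lemma 7.1 give
$$e_\ell(C_{S_n}(s))=\sum_ie_\ell(S_{m_i})\le\sum_{j\ge0}\#\{i:m_i\ge2\ell^j\}.$$
Since $\sum im_i=n$, the $j$-th summand is at most $\sqrt{n/\ell^j}$. For $\ell=2$ all the $i$ are odd, and the summand is at most $\sqrt{n/2^{j+1}}$. For every $\ell$ the sum is therefore less than $2.5\sqrt n$. Proposition 2.2 gives $\operatorname{gen}R(S_n)=r_0$ for large $n$.

**Wreath products.** The restriction map $R(\Gamma\wr S_n)\to R(S_n)$ is surjective, which gives the lower bound.

The group $\Gamma\wr S_n$ has $e^{O(\sqrt n)}$ classes, and $\overline{\mathbb F}_\ell^{\,r}$ has at least $\ell^{r-1}$ Frobenius orbits of each size. So (b) holds with $r=O(\sqrt n)$, uniformly in $\ell$.

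Let $s$ be $\ell$-regular, with $m_{i,c}$ cycles of length $i$ whose cycle product is conjugate to $c\in\Gamma$. Its centralizer is $\prod Z_{i,c}\wr S_{m_{i,c}}$, where $Z_{i,c}$ is the centralizer of one such cycle and has order $i|C_\Gamma(c)|$. The cycle generates a central $\ell'$-subgroup of $Z_{i,c}$ of index at most $|\Gamma|$. By (1) and Lemma 7.1,
$$e_\ell(C(s))\le|\Gamma|\sum_c\sum_{j\ge0}\#\{i:m_{i,c}\ge2^j\}\le|\Gamma|^2\sum_{j\ge0}\sqrt{2n/2^j}=O(\sqrt n).$$
Proposition 2.2 completes the proof. ∎
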